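\documentclass[reqno,12pt]{amsart}

\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\bD}{\mathbb D}
\newcommand{\bT}{\mathbb T}
\newcommand{\bN}{\mathbb N}
\newcommand{\bE}{\mathbb E}
\newcommand{\ol}{\overline}

\title[A short proof of interpolation in de Branges-Rovnyak spaces]{A short proof of the interpolation theorem for rational de Branges-Rovnyak spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hartmann and Lamberti characterized the universal and the multiplier interpolating sequences of $\cH(b)$ for every rational non-extreme $b$. We give a short proof of their theorem by reducing it directly to interpolation in the Hardy spaces. Necessity follows from the size of the reproducing kernels and a codimension argument, and sufficiency from a single orthogonal projection. We also obtain a short proof of their $0$--$1$ law for random sequences with prescribed radii.
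\end{abstract}

\maketitle

\section{Introduction}

Let $\cH$ be a Hilbert space of holomorphic functions on the unit disk $\bD$, with nonzero reproducing kernels $k_\lambda$, and let $\cM(\cH)$ be the algebra of functions $\varphi$ such that $\varphi\cH\subset\cH$. Two interpolation problems are attached to a sequence $\Lambda=(\lambda_n)_{n\in\bN}$ in $\bD$. One calls $\Lambda$ \textit{$\cH$-interpolating} (or universal interpolating) when
\[
R_\Lambda f:=\Big(\frac{f(\lambda_n)}{\|k_{\lambda_n}\|_{\cH}}\Big)_{n\in\bN}
\]
defines a bounded operator from $\cH$ onto $\ell^2$. One calls it \textit{$\cM(\cH)$-interpolating} (or multiplier interpolating) when every bounded sequence has the form $(\varphi(\lambda_n))_n$ with $\varphi\in\cM(\cH)$.

For the Hardy space $H^2$, whose multiplier algebra is $H^\infty$, the two problems were solved by Carleson \cite{Carleson} and by Shapiro and Shields \cite{SS}. The answer to both is the \textit{Carleson condition}
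\begin{equation}\tag{C}\label{C}
\inf_n\prod_{k\ne n}\rho(\lambda_n,\lambda_k)>0,
\qquad\text{where }\rho(z,w)=\Big|\frac{z-w}{1-\ol wz}\Big|.
\end{equation}

We are concerned with the \textit{de Branges-Rovnyak space} $\cH(b)$, which is determined by a function $b$ in the closed unit ball of $H^\infty$ through the kernel
\[
k^b_\lambda(z)=\frac{1-\ol{b(\lambda)}b(z)}{1-\ol\lambda z};
\]
see \cite{FM} for the general theory. Throughout, $b$ is rational and \textit{non-extreme}, that is, $\log(1-|b|)$ is integrable on the unit circle $\bT$. Its \textit{Pythagorean mate} is the outer function $a$ with $a(0)>0$ and $|a|^2+|b|^2=1$ on $\bT$, and it is rational as well. We write $\zeta_1,\dots,\zeta_l$ for the distinct zeros of $a$ on $\bT$ and $m_1,\dots,m_l$ for their multiplicities, and we put
\[
q(z)=\prod_{j=1}^l(z-\zeta_j)^{m_j},\qquad N=\deg q.
\]
The only fact about $\cH(b)$ that we shall use is the following description, due to Costara and Ransford.

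\begin{thm}[{\cite[Lemma 4.3]{CR}}]\label{decomposition}
Let $P_{N-1}$ denote the space of polynomials of degree less than $N$. Then
\[
\cH(b)=qH^2\oplus P_{N-1},
\]
where the sum is algebraically direct.
\end{thm}

If $l=0$, then $\|b\|_\infty<1$ and the statement reads $\cH(b)=H^2$.

When the zeros $\zeta_j$ are simple, $\cH(b)$ is a Dirichlet space associated with a finitely atomic measure. In that case multiplier interpolation was characterized by Serra \cite{Serra}, and universal interpolation by Chac\'on \cite{Chacon}. Hartmann and Lamberti \cite{HL} settled the general case, which includes the higher order local Dirichlet spaces of \cite{LGR}. Our purpose is to give a simpler proof of their theorem.

\begin{thm}[Hartmann--Lamberti]\label{main_thm}
Let $b$ be a rational non-extreme function in the closed unit ball of $H^\infty$, and let $\zeta_j$, $m_j$ be as above. For a sequence $\Lambda$ in $\bD$, the following are equivalent.
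\begin{enumerate}[label=(\roman*)]
\item $\Lambda$ is $\cM(\cH(b))$-interpolating.
\item $\Lambda$ is $\cH(b)$-interpolating.
\item $\Lambda$ satisfies \eqref{C} and
\begin{equation}\label{main_sum}
\sum_n\frac{1-|\lambda_n|^2}{|\zeta_j-\lambda_n|^{2m_j}}<\infty,\qquad 1\le j\le l.
\end{equation}
\end{enumerate}
\end{thm}

The proof in \cite{HL} is the only one we know of. There, \eqref{C} is deduced from (ii) by a theorem of Fricain \cite{Fricain}, and \eqref{main_sum} by interpolating $0$ and $1$ on two suitable subsequences. Most of the work goes into sufficiency, which requires showing that the Blaschke product $B_\Lambda$ is a multiplier of $\cH(b)$. This uses a product formula for higher order local Dirichlet integrals, the Ahern--Clark theorem on boundary derivatives \cite{AC}, the corona theorem, and the description of $\cM(\cH(b))$ in \cite{FHR}. The sequence is then split into three parts, which are interpolated in turn.

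None of these steps is needed below. Besides Theorem \ref{decomposition} and basic functional analysis, we use only the theorems of Carleson and of Shapiro and Shields, which are the case $l=0$ of Theorem \ref{main_thm}. The point is that \eqref{main_sum} can be read in two ways.
\begin{itemize}
\item It says that $R_\Lambda1\in\ell^2$. This makes its necessity immediate.
\item Under \eqref{C}, it says that $1/q$ agrees on $\Lambda$ with some $g\in H^2$. If $g$ has minimal norm, then $qg$ turns out to be bounded. Multiplication by $qg$ then converts $H^\infty$ interpolants into multipliers without changing their values on $\Lambda$.
\end{itemize}
Two ingredients are taken from \cite{HL}. It is noted there, for a different purpose, that (ii) implies $R_\Lambda1\in\ell^2$. The idea of multiplying an $H^\infty$ interpolant by a bounded element of $qH^2$ also appears there, with $B_\Lambda$ minus a polynomial in the role of our $qg$.

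We next turn to \textit{random sequences} $\lambda_n=r_ne^{i\vartheta_n}$, where the radii $r_n\in[0,1)$ are fixed and the $\vartheta_n$ are independent and uniformly distributed in $[0,2\pi]$. We assume that at most one radius is zero, since a sequence with a repeated point is never interpolating. For $H^2$ this model was studied by Cochran \cite{Cochran} and Rudowicz \cite{Rudowicz}. The second theorem of \cite{HL} also admits a short proof, which does not rely on their results.

\begin{thm}[Hartmann--Lamberti]\label{main_random}
Let $b$ be as in Theorem \ref{main_thm}, with $l\ge1$, and put $M=\max_jm_j$. A random sequence is interpolating for $\cH(b)$, in either sense, with probability $1$ if
\[
\sum_n(1-r_n^2)^{\frac1{2M}}<\infty,
\]
and with probability $0$ otherwise.
\end{thm}

\subsection{Notation}
The relation $A\simeq B$ means that $A/B$ lies between two positive constants that do not depend on the variable or index at hand. The symbol $\langle\cdot,\cdot\rangle$ stands for the inner product of $L^2(\bT)$ with normalized Lebesgue measure.

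\section{Preliminaries}

\subsection{Hardy spaces and de Branges-Rovnyak spaces}
Here is the precise form of the classical theorems that we use.

\begin{thm}[\cite{Carleson,SS}]\label{CSS}
For a sequence $\Lambda$ in $\bD$, each of the following is equivalent to \eqref{C}.
\begin{enumerate}[label=(\alph*)]
\item Every bounded sequence has the form $(\psi(\lambda_n))_n$ with $\psi\in H^\infty$.
\item The map $g\mapsto\big((1-|\lambda_n|^2)^{1/2}g(\lambda_n)\big)_n$ is bounded from $H^2$ onto $\ell^2$.
\end{enumerate}
\end{thm}

The implication (i)$\implies$(ii) of Theorem \ref{main_thm} is a well-known general fact \cite[Chapter 2]{Seip}. We recall the standard argument.

\begin{lem}\label{general}
Every $\cM(\cH)$-interpolating sequence is $\cH$-interpolating.
\end{lem}

\begin{proof}
Let $\kappa_n=k_{\lambda_n}/\|k_{\lambda_n}\|$. By the open mapping theorem there is $K$ such that every sequence of signs $(\varepsilon_n)$ is interpolated by a multiplier of norm at most $K$. The adjoint of this multiplier sends $\kappa_n$ to $\varepsilon_n\kappa_n$. Since $\varepsilon_n^2=1$, for finitely supported $(c_n)$ we get
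\[
K^{-1}\Big\|\sum c_n\kappa_n\Big\|\le\Big\|\sum\varepsilon_nc_n\kappa_n\Big\|\le K\Big\|\sum c_n\kappa_n\Big\|.
\]
Squaring and averaging over the signs gives $\|\sum c_n\kappa_n\|^2\simeq\sum|c_n|^2$. So $(c_n)\mapsto\sum c_n\kappa_n$ is bounded and bounded below on $\ell^2$, and its adjoint $R_\Lambda$ is bounded and onto.
\end{proof}

Both the kernels of $\cH(b)$ and condition \eqref{main_sum} can be expressed through the weight
\[
w(\lambda)=\frac{1-|\lambda|^2}{|q(\lambda)|^2},\qquad w_n=w(\lambda_n).
\]
The map $(g,p)\mapsto qg+p$ is a bijection from $H^2\oplus P_{N-1}$ onto $\cH(b)$. Its graph is closed because point evaluations are continuous, so
\[
\|qg+p\|^2_{\cH(b)}\simeq\|g\|^2_{H^2}+\|p\|^2_{H^2}.
\]
As $\|k^b_\lambda\|_{\cH(b)}$ is the norm of evaluation at $\lambda$, it follows that
\begin{equation}\label{kernel}
\|k^b_\lambda\|^2_{\cH(b)}\simeq\frac{|q(\lambda)|^2}{1-|\lambda|^2}+\sum_{0\le i<N}|\lambda|^{2i}\simeq\frac1{w(\lambda)}+1,\qquad\lambda\in\bD.
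\end{equation}
Moreover, $|q(z)|^{-2}\simeq1+\sum_j|\zeta_j-z|^{-2m_j}$ in $\bD$, because the $\zeta_j$ are distinct. Thus $\sum w_n$ converges exactly when \eqref{main_sum} and the Blaschke condition $\sum(1-|\lambda_n|^2)<\infty$ both hold. Since \eqref{C} implies the Blaschke condition, (iii) can be restated as
\begin{equation}\tag{iii$'$}\label{iii}
\Lambda\text{ satisfies \eqref{C}}\quad\text{and}\quad\sum_nw_n<\infty.
\end{equation}

\subsection{Probability background}
In Section \ref{sec:random} we need only the elementary case of the three series theorem in which the terms are nonnegative.

\begin{lem}\label{series}
Let $X_n\ge0$ be independent random variables. Then $\sum X_n$ converges almost surely if $\sum\bE[\min(1,X_n)]<\infty$, and diverges almost surely otherwise.
\end{lem}

\begin{proof}
Put $Y_n=\min(1,X_n)$. The series $\sum X_n$ and $\sum Y_n$ converge together. If $\sum\bE[Y_n]<\infty$, then $\sum Y_n$ has finite expectation. Otherwise, since $e^{-y}\le1-y/2$ on $[0,1]$, we have $\bE[\exp(-\sum Y_n)]\le\prod(1-\bE[Y_n]/2)=0$.
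\end{proof}

\section{Interpolating sequences: proof of Theorem \ref{main_thm}}

Given Lemma \ref{general}, two implications remain: (ii)$\implies$\eqref{iii} and \eqref{iii}$\implies$(i). We begin with the first.

\begin{lem}\label{necessity}
If $\Lambda$ is $\cH(b)$-interpolating, then \eqref{iii} holds.
\end{lem}

\begin{proof}
Since $1\in\cH(b)$, estimate \eqref{kernel} gives
\[
\sum_n\frac{w_n}{1+w_n}\simeq\|R_\Lambda1\|^2_{\ell^2}<\infty.
\]
Hence $w_n\to0$, and then $\sum w_n<\infty$. In particular $\Lambda$ is a Blaschke sequence. Its points are distinct because $R_\Lambda$ is onto.

Consider the bounded operator $T\colon H^2\to\ell^2$ given by $Tg=R_\Lambda(qg)$. We have $\ell^2=TH^2+R_\Lambda P_{N-1}$, so the range of $T$ has finite codimension. By a standard consequence of the open mapping theorem, this range is closed. It is also dense, since $T$ sends the Blaschke product with zeros $\Lambda\setminus\{\lambda_n\}$ to a nonzero multiple of the $n$th unit vector. So $T$ is onto. Finally, by \eqref{kernel},
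\[
(Tg)_n=d_n(1-|\lambda_n|^2)^{1/2}g(\lambda_n),\qquad\text{where }
|d_n|^2=\frac1{w_n\|k^b_{\lambda_n}\|^2_{\cH(b)}}\simeq\frac1{1+w_n}\simeq1.
\]
Thus Theorem \ref{CSS}(b) holds, and with it \eqref{C}.
\end{proof}

For the second implication it is enough to interpolate the constant sequence $1$ in the right way. The computation below is the familiar fact that $\ol Bg$ has only negative frequencies when $g$ lies in the model space $H^2\ominus BH^2$.

\begin{lem}\label{unit}
If \eqref{iii} holds, then there is $g\in H^2$ such that $qg$ is bounded and equals $1$ on $\Lambda$.
\end{lem}

\begin{proof}
The condition $\sum w_n<\infty$ says that $\big((1-|\lambda_n|^2)^{1/2}/q(\lambda_n)\big)_n\in\ell^2$. Theorem \ref{CSS}(b) therefore provides $g\in H^2$ with $g(\lambda_n)=1/q(\lambda_n)$ for all $n$. Let $B=B_\Lambda$ be the Blaschke product with zeros $\Lambda$. Subtracting from $g$ its orthogonal projection onto $BH^2$ does not change its values on $\Lambda$, so we may assume that $g\perp BH^2$.

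Since $qg-1$ vanishes on $\Lambda$, we can write $qg-1=Bh$ with $h\in H^2$. Let $k>N$. On $\bT$ the function $z^k\ol q$ is an analytic polynomial, so
\[
\langle h,z^k\rangle=\langle qg-1,Bz^k\rangle=\langle g,Bz^k\ol q\rangle-\langle1,Bz^k\rangle=0.
\]
Hence $h$ is a polynomial, and $qg=1+Bh$ is bounded.
\end{proof}

\begin{lem}\label{sufficiency}
If \eqref{iii} holds, then $\Lambda$ is $\cM(\cH(b))$-interpolating.
\end{lem}

\begin{proof}
Given $(v_n)\in\ell^\infty$, use Theorem \ref{CSS}(a) to choose $\psi\in H^\infty$ with $\psi(\lambda_n)=v_n$. With $g$ as in Lemma \ref{unit}, set $\varphi=qg\psi$. Then $\varphi$ is bounded and $\varphi(\lambda_n)=v_n$. For $f\in H^2$ and $p\in P_{N-1}$,
\[
\varphi\,(qf+p)=q\,(\varphi f+g\psi p)\in qH^2\subset\cH(b),
\]
so $\varphi$ is a multiplier of $\cH(b)$.
\end{proof}

This completes the proof of Theorem \ref{main_thm}. As in \cite{HL}, the interpolating multiplier lies in $qH^2\cap H^\infty=aH^2\cap H^\infty$.

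\section{Random interpolation: proof of Theorem \ref{main_random}}\label{sec:random}

Let $\Lambda$ be a random sequence and write $\delta_n=1-r_n^2$.

\begin{lem}\label{random_lemma}
Let $\zeta\in\bT$ and let $m\ge1$ be an integer. The series $\sum\delta_n|\zeta-\lambda_n|^{-2m}$ converges almost surely if $\sum\delta_n^{1/(2m)}<\infty$, and diverges almost surely otherwise.
\end{lem}

\begin{proof}
Put $X_n=\delta_n|\zeta-\lambda_n|^{-2m}$ and $s_n=\delta_n^{1/(2m)}$, so that $\delta_n\le s_n\le1$. We have $|1-re^{it}|\simeq(1-r^2)+|t|$ for $0\le r<1$ and $|t|\le\pi$. By rotation invariance,
\[
\bE[\min(1,X_n)]\simeq\int_0^\pi\min\Big(1,\Big(\frac{s_n}{\delta_n+t}\Big)^{2m}\Big)\,dt.
\]
The integral is at most $\int_0^\infty\min(1,(s_n/t)^{2m})\,dt\le2s_n$. It is at least $4^{-m}s_n$, because $\delta_n+t\le2s_n$ for $t\le s_n$. So $\bE[\min(1,X_n)]\simeq s_n$, and Lemma \ref{series} applies.
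\end{proof}

To verify \eqref{C} we sum the expected squared moduli of the off-diagonal Gram matrix entries. This is a known device in the subject (compare \cite{DWW}), and \cite{Cochran,Rudowicz} contain a sharper result.

\begin{proof}[Proof of Theorem \ref{main_random}]
If $\sum\delta_n^{1/(2M)}=\infty$, apply Lemma \ref{random_lemma} at a zero $\zeta_j$ of multiplicity $M$. Almost surely \eqref{main_sum} fails, so by Theorem \ref{main_thm} the sequence is not interpolating in either sense.

Now let $\sum\delta_n^{1/(2M)}<\infty$. Since $m_j\le M$, Lemma \ref{random_lemma} shows that \eqref{main_sum} holds almost surely. For $n\ne k$,
\[
\bE\big[1-\rho(\lambda_n,\lambda_k)^2\big]
=\bE\Big[\frac{\delta_n\delta_k}{|1-\ol{\lambda_k}\lambda_n|^2}\Big]
=\frac{\delta_n\delta_k}{1-r_n^2r_k^2}\le\sqrt{\delta_n\delta_k},
\]
because $1-r_n^2r_k^2\ge\max(\delta_n,\delta_k)$. As $M\ge1$, we have $\sum\sqrt{\delta_n}<\infty$. Hence the sum of $1-\rho(\lambda_n,\lambda_k)^2$ over all pairs $n\ne k$ is almost surely finite. The points are almost surely distinct, so the product of $\rho(\lambda_n,\lambda_k)$ over all these pairs is almost surely positive. This implies \eqref{C}, and Theorem \ref{main_thm} finishes the proof.
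\end{proof}

\end{document}
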